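\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\sX}{\mathscr X}
\newcommand{\bx}{\mathbf x}
\newcommand{\oW}{\overline{W}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Def}{Def}
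\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title{Compact moduli of elliptic K3 surfaces at every weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe, for every $0<a\le 1$, the normalized stable pair compactification of the moduli space of elliptic K3 surfaces whose 24 singular fibers are marked with weight $a$. We classify the boundary, give local equations, and show that exactly thirty compactifications occur. One obtains the toroidal compactification of Alexeev--Brunyate--Engel if and only if $a\le 1/60$, and the boundary is locally toroidal if and only if $a\le 1/6$. The boundary, the local equations and the walls are determined for elliptic surfaces of every height $n\geq 2$ over $\bP^1$.
\end{abstract}

\maketitle

\section{Introduction}

A moduli space of stable pairs depends on the coefficients of the boundary divisor. For pointed curves this dependence was worked out by Hassett \cite{Has}. In higher dimensions one knows that there are finitely many chambers \cite{ABIP}, but it is seldom possible to list them, or to say what the moduli space looks like in each one.

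Elliptic K3 surfaces are a natural test case. Let $W$ be the moduli space of elliptic K3 surfaces $f\colon X\to\bP^1$ with a section $S$, and let $W^*$ be its Satake--Baily--Borel (SBB) compactification. Ascher and Bejleri \cite{AB} compactify $W$ by degenerating the pairs $(X,S+aF)$, where $F$ is the sum of the 24 singular fibers and $0<a\le1$. Their main theorem \cite[Theorem 1.1]{AB} treats an unspecified small weight $a=\epsilon$. It classifies the limit surfaces, shows that they have trivial dualizing sheaf, and gives an explicit morphism to $W^*$. For the same weight, Alexeev--Brunyate--Engel \cite{ABE} identify the normalized moduli space with a toroidal compactification.

Our aim is to treat the whole range of weights. The method does not use periods, and so it applies to elliptic surfaces over $\bP^1$ of any height $n\ge2$; K3 surfaces are the case $n=2$. We work over $\bC$, and all weights are rational. Let $\oW_n(a)$ be the \emph{normalization} of the closure, in the coarse KSBA moduli space \cite{Kol}, of the log canonical models of the pairs $(X,S+aF)$ with $12n$ nodal fibers. Thus $\oW_2(a)$ is the normalized coarse space of the stack $\overline{\mathcal W}_\sigma(a)$ of \cite{AB}.

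We encode a limit by a \emph{Weierstrass datum}. It consists of a tree $\cC$ of orbifold rational curves, a line bundle $L$ of degree $n$, an equation $y^2=x^3-3Ax+2B$ with $A\in H^0(L^4)$ and $B\in H^0(L^6)$, and a divisor $D$ of degree $12n$ recording the marked fibers (see Definition \ref{def:datum}). Write $\Delta=B^2-A^3$. The first problem is to decide which $D$ can occur when $\Delta$ vanishes identically on part of $\cC$.

\begin{theorem}[see Proposition \ref{prop:compare}, Corollary \ref{cor:points} and Theorem \ref{thm:git}]\label{thm:intro1}
For all $n\ge2$ and $0<a\le1$, the variety $\oW_n(a)$ is the coarse space of the normalization of a proper Deligne--Mumford stack $\cQ_n(a)$. The points of $\cQ_n(a)$ are exactly the $a$-stable Weierstrass data with the following two properties.
\begin{enumerate}
\item On a component where $\Delta\not\equiv0$, the divisors $\dv\Delta$ and $D$ agree away from the nodes. At the node where a tail $T$ is attached, $\Delta$ vanishes to order $\deg D|_T-12\deg L|_T$.
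\item On a component where $\Delta\equiv0$, every cuspidal fiber has multiplicity at least two in $D$.
\end{enumerate}
There is an explicit morphism from $\oW_n(a)$ to Miranda's GIT quotient, which for $n=2$ is $W^*$.
\end{theorem}

With the classification in hand we find all of the walls, and the precise meaning of ``$\epsilon\ll1$''.

\begin{theorem}[see Theorems \ref{thm:walls} and \ref{thm:sixty}]\label{thm:intro2}
There are exactly thirty distinct varieties $\oW_2(a)$. They are separated by the walls
\[
a=1/k,\qquad k\in\{3,4,\dots,19\}\cup\{20,22,\dots,40\}\cup\{60\},
\]
and at each wall a divisor is contracted. Furthermore, the following are equivalent:
\begin{enumerate}
\item $a\le 1/60$;
\item $\oW_2(a)$ is the toroidal compactification of \cite[Theorem 1.2]{ABE};
\item $\oW_2(a)\to W^*$ is an isomorphism over $W$;
\item every surface parametrized by $\oW_2(a)$ has trivial dualizing sheaf.
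\end{enumerate}
For $n\ge3$ there are exactly $15n-1$ distinct varieties $\oW_n(a)$.
\end{theorem}

Although $\oW_2(a)$ is not a toroidal compactification of $W$ for $a>1/60$, one may hope that it still looks like one locally. Let $\cQ^\nu_n(a)$ be the normalization of $\cQ_n(a)$. Its boundary $\partial$ is the reduced locus where $\cC$ is singular or $\Delta\equiv0$. As is usual for non-neat arithmetic groups, we allow finite quotients in the word \emph{toroidal} (see Definition \ref{def:toroidal}).

\begin{theorem}[see Theorems \ref{thm:local} and \ref{thm:toroidal}]\label{thm:intro3}
For all $n\geq 2$ and $0<a\le 1$, the stack $\cQ_n(a)$ is a local complete intersection and $\oW_n(a)$ is Cohen--Macaulay. Up to smooth factors, $\cQ_n(a)$ is locally the product of the stack of all Weierstrass data with the explicit binomial variety \eqref{eq:Y}. The following are equivalent:
\begin{enumerate}
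\item $(\cQ_n^\nu(a),\partial)$ is toroidal;
\item $(\cQ_n^\nu(a),\partial)$ is log canonical;
\item either $n=2$ and $a\le 1/6$, or $n=3$ and $a\le1/60$.
\end{enumerate}
\end{theorem}

\subsection{Previous results}
For $n=2$ and $a=\epsilon$, the boundary was described by Brunyate \cite{Bru} and in \cite{AB,ABE}, and Odaka \cite{Oda} reconstructed the space from Weierstrass equations. The paper \cite{AB} also describes the surfaces for $a=1$ and for $a$ near $1/12$. It finds many of the weights at which the universal family changes, including $1/60$. It leaves unspecified the weights at which the last contractions onto $\mathrm I_k^*$ fibers take place, and it does not determine which walls change the moduli space. To our knowledge, neither the complete list of chambers nor the local structure beyond $a=\epsilon$ was known. Height one is studied in \cite{ABdP,HM}.

That stable limits can be described by Weierstrass equations over twisted curves goes back to La Nave \cite{LN} and was developed in \cite{ABw,Inc,BF,IZ}. Section \ref{sec:pairs} gives a direct proof of the form of this principle that we need. Condition (1) of Theorem \ref{thm:intro1} is the condition of Vakil and Gathmann for relative stable maps \cite{Vak,Gat}. It was extended to quasimaps relative to a smooth divisor in \cite{BN}. Its extension to twisted stable maps in \cite{ABs} gives the case $a=1$ of our classification. Those results do not cover cuspidal fibers on a component with $\Delta\equiv0$, where the curve passes through the singular point of $\{B^2=A^3\}$.

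We borrow three further ideas. Deformations of a map to a curve are localized at its non-\'etale locus, as in \cite{Vak}. The first set of equations in \eqref{eq:Y} is familiar from logarithmic stable maps \cite{GS}. The expansion \eqref{eq:sen} is a version of Sen's weak coupling limit \cite{Sen}.

\subsection{Other weights}
One can also give different weights to the singular fibers, as in the spaces $\overline{\mathcal W}(\mathcal A)$ of \cite{AB}. The classification of Theorem \ref{thm:intro1} holds for these as well (see Remark \ref{rem:unequal}). In every case our statements concern the normalization of the KSBA closure, and not its scheme structure.

\subsection{Structure of the paper}
\textbf{Section} \ref{sec:data} introduces Weierstrass data and proves that the conditions of Theorem \ref{thm:intro1} are necessary. \textbf{Section} \ref{sec:pairs} compares Weierstrass data with stable pairs. The heart of the paper is \textbf{Section} \ref{sec:boundary}, where we find the local equations and deduce that the conditions are sufficient. \textbf{Section} \ref{sec:sing} completes the proof of \textbf{Theorem} \ref{thm:intro3}. \textbf{Section} \ref{sec:walls} constructs the morphism to the GIT quotient and proves \textbf{Theorem} \ref{thm:intro2}.

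\section{Weierstrass data and their moduli}\label{sec:data}

\subsection{Twisted curves}
Throughout, $\cC$ is a balanced twisted nodal curve of genus zero with stack structure only at the nodes \cite{Ols}. Its components are denoted $\cC_v$, and the stabilizer at a node $e$ is $\mu_{r_e}$. Degrees and orders of vanishing are measured on the coarse curve, so they may be fractional.

A node $e$ divides $\cC$ into two \textbf{tails} $T$ and $T^c$. The tails \emph{attached} to a connected subcurve are the closures of the connected components of its complement. For a line bundle $M$ we have $\deg M|_T\in\frac1{r_e}\bZ$, and the class of this number modulo $\bZ$ records the action of $\mu_{r_e}$ on $M$. In particular, a line bundle of degree zero on every component of $\cC$, or of a tail, is trivial there.

The base of the versal deformation of $\cC$ is smooth. The node $e$ persists over a divisor $\tau_e=0$, and the $\tau_e$ are part of a coordinate system. The preimage of $\tau_e=0$ in the curve is a sum of two Cartier divisors $[T]+[T^c]$. The bundle $\cO([T])$ has degree $-1/r_e$ on the component of $T$ through $e$, degree $1/r_e$ on the component of $T^c$ through $e$, and degree zero on all other components. We pull these line bundles and their sections back to any deformation of $\cC$.

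On a twisted curve, non-negative degrees do not force $H^1$ to vanish. We use the following estimate instead.

\begin{lemma}\label{lem:h1}
Let $M$ have non-negative degree on every component. Choose a root component. Let $q_v\in\cC_v$ be the node leading to the root, or any point if $\cC_v$ is the root. Let $h_v$ be the dimension of $H^1$ of the sheaf of sections of $M|_{\cC_v}$ vanishing at $q_v$. Let $k_v$ be the number of nodes on $\cC_v$, other than $q_v$, whose stabilizer acts non-trivially on $M$. Then $h^1(M)\le\sum h_v$, and for each $v$ either $h_v=0$ or $h_v<k_v-\deg M|_{\cC_v}$.
\end{lemma}

\begin{proof}
The first claim follows by adding the components one at a time, starting from the root. Push the sheaf defining $h_v$ forward to $\bP^1$. This lowers $\deg M|_{\cC_v}$ by at most $1$ at $q_v$, and by less than $1$ at each of the $k_v$ other nodes. The second claim follows.
\end{proof}

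\subsection{Weierstrass data}

\begin{definition}\label{def:datum}
A \textbf{Weierstrass datum} $\bx=(\cC,L,A,B,D)$ of height $n$ consists of
\begin{enumerate}
\item a line bundle $L$ of degree $n$ on $\cC$ on which all stabilizers act faithfully;
\item sections $A$ of $L^4$ and $B$ of $L^6$ whose common zeros, the \emph{base points}, are finitely many smooth points;
\item an effective divisor $D$ of degree $12n$ in the smooth locus.
\end{enumerate}
For a subcurve $T$ and a smooth point $p$ put
\[
\ell(T)=\deg L|_T,\quad \delta(T)=\deg D|_T,\quad \ell(p)=\min\{\tfrac14\ord_pA,\tfrac16\ord_pB\},\quad\delta(p)=\operatorname{mult}_pD.
\]
The datum is \textbf{$a$-stable} if $\omega_\cC\otimes L(aD)$ is ample and $\ell(p)+a\delta(p)\le1$ for all $p$. It is \textbf{generic} if $\cC=\bP^1$ and $D=\dv\Delta$ is reduced.
\end{definition}

Every tail of an $a$-stable datum satisfies
\begin{equation}\label{eq:tail}
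\ell(T)+a\delta(T)>1.
\end{equation}

Let $\fM$ be the algebraic stack of all data of height $n$. A datum is a prestable quasimap to the quotient of $\bA^3$ by $\mathbb G_m^2$, acting with weights $(4,0),(6,0),(0,1)$. Our stability is quasimap stability for the rational character $(1,a)$. By \cite[Theorem 2.7]{CCK}, stable quasimaps of fixed genus and class to a GIT quotient without strictly semistable points form a Deligne--Mumford stack, proper over the affine quotient. Here the affine quotient is a point. So the $a$-stable data form an open substack of $\fM$ which is proper and Deligne--Mumford.

\begin{definition}
Let $\fQ\subset\fM$ be the reduced closure of the generic data, and let $\cQ_n(a)\subset\fQ$ be the $a$-stable locus. It is proper and irreducible of dimension $10n-2$. A \textbf{smoothing} of $\bx$ is a family of data over $\bC[[t]]$ with special fiber $\bx$ whose geometric generic fiber is generic. The points of $\fQ$ are the data which admit a smoothing.
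\end{definition}

\begin{prop}\label{prop:ambient}
The stack $\fM$ is a normal local complete intersection. Data on smooth curves are dense in it, and data with two or more nodes have codimension at least two. Where $H^1(L^4\oplus L^6)=0$, it is smooth over the stack of twisted curves.
\end{prop}

\begin{proof}
Suppose that $\cC$ has $\kappa$ nodes, and put $h=h^1(L^4\oplus L^6)$. We claim that $h\le\max(0,\kappa-2)$. We may assume $\kappa>0$ and apply Lemma \ref{lem:h1} with every $q_v$ a node. If $A\not\equiv0$ on $\cC_v$, then $h_v=0$ for $L^4$, and similarly for $B$ and $L^6$. So a component with $k$ nodes contributes at most $\max(0,k-2)$ to $h$. The sum of these numbers is the number of leaves of the dual tree minus two, which proves the claim.

The stack $\mathfrak P$ of pairs $(\cC,L)$ is smooth over the stack of twisted curves, and its $\kappa$-nodal locus has codimension $\kappa$. The choice of $D$ is unobstructed, so we ignore it. Locally on $\mathfrak P$, the pairs $(A,B)$ form the kernel scheme of a map of vector bundles whose ranks differ by $\chi=10n+2$. This scheme is smooth over $\mathfrak P$ where $h=0$, and all its components have dimension at least $\dim\mathfrak P+\chi$. The $\kappa$-nodal data form a locus of dimension at most $\dim\mathfrak P+\chi-\kappa+\max(0,\kappa-2)$. All the assertions follow, normality by Serre's criterion.
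\end{proof}

\begin{example}\label{ex:poly}
Let $0\le\ell\in\frac14\bZ\cup\frac16\bZ$. Let $A(w)$ and $B(w)$ be polynomials with $\deg A\le4\ell$ and $\deg B\le6\ell$, with at least one equality. They are sections of $L^4$ and $L^6$, where $L=\cO(\ell\cdot\infty)$ and the point $\infty\in\bP^1$ has stabilizer of order the denominator of $\ell$. We call this a \emph{polynomial component of degree $\ell$}. For general $A,B$ the polynomial $\Delta$ has $12\ell$ simple roots. Two such components can be glued at $\infty$ if their degrees add up to $n$ and their $j$-invariants at $\infty$ agree.
\end{example}

\subsection{Collapsing tails}
Let $T$ be a tail of $\bx$, meeting $T^c$ at $q$. The \textbf{collapse} of $T$ is the datum on $T^c$, with the stack structure at $q$ removed, given by the line bundle $L|_{T^c}(\ell(T)q)$, the sections $A,B$, and the divisor $D|_{T^c}+\delta(T)q$. It has $\ell(q)=\ell(T)$ and $\delta(q)=\delta(T)$.

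\begin{lemma}\label{lem:collapse}
Given a smoothing of $\bx$, there is a smoothing of the collapse of $T$ with the same generic fiber.
\end{lemma}

\begin{proof}
Contract $T$ to a smooth point $q$ of a new family of curves. The total space is regular at $q$, so $L,A,B,D$ extend across $q$. The pullback of the extended line bundle is $L(G)$, with $G$ supported on $T$ and $G\cdot T=-\ell(T)$. Since $G$ has degree zero on the whole fiber, $G|_{T^c}=\ell(T)q$. The same argument applies to $D$.
\end{proof}

We will use the following consequence of Zariski's main theorem, applied to the closure of the graph. Consider a rational map from $\cQ_n(a)$ to a proper variety. If its limit along a smoothing depends only on the special fiber, then it is a morphism on $\cQ_n^\nu(a)$.

\subsection{Admissible data}
A component is \textbf{degenerate} if $\Delta\equiv0$ on it, and \textbf{normal} otherwise. Let $Z$ be the union of the degenerate components. On $Z$ we have $A=b_0^2$ and $B=b_0^3$ for the section $b_0=B/A$ of $L^2|_Z$. A zero of $b_0$ of order $k$ is a fiber of type $\mathrm N_k$ in the notation of \cite{AB}.

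\begin{definition}\label{def:adm}
A datum is \textbf{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] If $\cC_v$ is normal and the tails $T_i$ are attached to it at the nodes $q_i$, then
\[
\dv(\Delta|_{\cC_v})=D|_{\cC_v}+\sum_i\big(\delta(T_i)-12\ell(T_i)\big)q_i.
\]
\item[(A2)] Every base point $p\in Z$ is a simple zero of $b_0$ and has $\delta(p)\ge2$.
\end{enumerate}
\end{definition}

For an $a$-stable datum, $\delta(p)>0$ implies $\ell(p)<1$. So for such data (A2) is equivalent to condition (2) of Theorem \ref{thm:intro1}.

\begin{prop}\label{prop:necessary}
Every $\bx\in\fQ$ satisfies \textup{(A1)}, and $\delta(p)\ge2\ell(p)+1$ at each of its base points. In particular, every point of $\cQ_n(a)$ is admissible.
\end{prop}

\begin{proof}
On the total space of a smoothing, $\dv\Delta=D+G$ with $G$ supported on $Z$. Let $T$ be attached to a normal component $\cC_v$, and let $G_T$ be the part of $G$ supported on $T$. Then
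\[
G_T\cdot\cC_v=-G_T\cdot T=-G\cdot T=\delta(T)-12\ell(T),
\]
which is (A1). A base point on a normal component has $\ell(p)\ge1/6$, so $\delta(p)\ge12\ell(p)\geq 2\ell(p)+1$.

Now let $p\in Z$ be a zero of $b_0$ of order $k=2\ell(p)>0$. In the complete local ring $\bC[[w,t]]$ at $p$, write $\Delta=t^\mu\Theta$ with $\Theta$ an equation of $D$. Differentiating in $w$ gives
\[
B(2AB'-3A'B)=A\Delta'-3A'\Delta=t^\mu(A\Theta'-3A'\Theta).
\]
As $t\nmid B$, it follows that $B$ divides $A\Theta'-3A'\Theta$. Setting $t=0$, we find that $b_0^3$ divides $b_0^2\Theta_0'-6b_0b_0'\Theta_0$. Unless $\delta(p)=6k$, the latter has order exactly $2k+\delta(p)-1$. In either case $\delta(p)\ge k+1$.
\end{proof}

For K3 surfaces and $k\le4$, the inequality is proved in \cite[Section 4.1]{AB} using the classification of singular fibers. The argument above is a local form of the usual proof of the Davenport--Stothers inequality.

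\section{From Weierstrass data to stable pairs}\label{sec:pairs}

In this section we show that $\cQ_n^\nu(a)$ has coarse space $\oW_n(a)$. In order to compare with \cite{ABE}, we allow the section to have any coefficient $0<s\le1$.

Given a datum or a family of data, let $f\colon X\to C$ be the coarse space of the fibration $y^2=x^3-3Ax+2B$ over $\cC$. Let $S$ be its section, and let $F=f^*D$. We recall from \cite{Mir89} that, on the twisted curve, the canonical bundle of the fibration is the pullback of $\omega_\cC\otimes L$, and
\begin{equation}\label{eq:push}
f_*\cO(kS)=\cO\oplus L^{-2}\oplus L^{-3}\oplus\dots\oplus L^{-k}.
\end{equation}

\begin{lemma}\label{lem:lc}
Let $\sX$ be the fibration of a family of $a$-stable data over a DVR, whose geometric generic fiber is generic. Then $(\sX,sS+aF+X_0)$ is log canonical. The map from $\sX$ to the relative log canonical model $\sX'$ restricts to an open immersion on $\sX\setminus S$. In particular, $X_0\setminus S$ is open and dense in the stable limit $X_0'$.
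\end{lemma}

\begin{proof}
The stack structure lies in codimension two, so we may work over $\cC$. Away from base points, the fibration is a family of pointed nodal curves over the log canonical pair $(\cC,aD+\cC_0)$. At a base point $p$ we have $\ell(p)<1$ by Proposition \ref{prop:necessary}. So the fiber has type $\mathrm{II},\mathrm{III},\mathrm{IV},\mathrm I_k^*,\mathrm N_1,\mathrm{IV}^*,\mathrm{III}^*$ or $\mathrm{II}^*$. The log canonical thresholds of these fibers are $\frac56,\frac34,\frac23,\frac12,\frac12,\frac13,\frac14,\frac16$ \cite[Theorem 3.10]{ABw}. In each case the threshold is $1-\ell(p)\ge a\delta(p)$, so inversion of adjunction gives the first claim.

The divisor $K_\sX+aF$ is the pullback of an ample divisor, and $S$ is $f$-ample. Hence $K_\sX+s_0S+aF$ is ample for $0<s_0\ll s$, which gives the second claim. The last one follows because $\sX\dashrightarrow\sX'$ extracts no divisors.
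\end{proof}

\begin{lemma}\label{lem:basechange}
Let $\pi\colon\cC\to V$ be a family of twisted curves of genus zero over a normal base, with smooth generic fiber. Let $H$ be a line bundle of non-negative degree on every component of every fiber, and let $M=\omega_\pi^m\otimes H$ with $m\ge1$. Then $\pi_*M$ is locally free. Its formation commutes with any base change for which the new base is normal and the new generic fiber is smooth.
\end{lemma}

\begin{proof}
We work \'etale locally near one fiber. If $\deg M<0$ then $\pi_*M=0$, so assume $\deg H\ge2m$. Call a tail \emph{light} if $\deg H|_T<m$. Two light tails are nested or disjoint, and the components lying in no light tail form a non-empty connected subcurve. Put
\[
G=\sum_{T\text{ light}}r_T\,(m-\deg H|_T)\,[T],\qquad M'=M(-G),
\]
where $r_T$ is the order of the node of $T$. The bundle $M'$ has degree zero on each light tail. Subtails of light tails are light, so $M'$ is trivial on the light tails. On any other component $\cC_v$, with $k$ non-light tails attached, its degree is
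\[
m(k-2)+\deg H|_{\cC_v}+\sum_{T\text{ light, attached to }\cC_v}\deg H|_T\ \ge\ \max(0,k-2).
\]
Take one of these components as the root, with $q_v$ one of its $k$ nodes if $k>0$. Lemma \ref{lem:h1} then gives $H^1(M')=0$. So $\pi_*M'$ is locally free and commutes with base change.

It remains to show that $\pi_*M'=\pi_*M$ over any base as in the statement. This can be checked in codimension one, so we may work over a DVR. Let $\psi\ne0$ be a section of $M$. Write $\dv\psi-G=G_+-G_-$, with $G_\pm$ effective and without common components. Then $G_-$ is supported on light tails, so $0=(G_+-G_-)\cdot G_-\ge-G_-^2$. The intersection form on a proper part of the fiber is negative definite, so $G_-=0$.
\end{proof}

\begin{prop}\label{prop:compare}
Let $0<s\le1$, and let $K$ be the closure in the coarse KSBA space of the log canonical models of the generic pairs $(X,sS+aF)$. Then the normalization of $K$ is the coarse space of $\cQ_n^\nu(a)$.
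\end{prop}

\begin{proof}
Let $Q$ be this coarse space. The log canonical model of a generic pair either is $X$, or has minimal resolution $X$ with exceptional curve $S$. So $Q\dashrightarrow K$ is birational. Choose a normal proper variety $V$ with a generically finite surjection to $\cQ_n^\nu(a)$, such that the generic log canonical models extend to a stable family $X'\to V$. By Zariski's main theorem, it suffices to show that $V\to Q$ and $V\to K$ contract the same curves.

For sufficiently divisible $m$, put
\[
\mathcal R_m=\bigoplus_{k\in\{0,2,3,\dots,sm\}}\pi_*\big(\omega_\pi^m\otimes L^{m-k}(maD)\big).
\]
By \eqref{eq:push}, $\mathcal R=\bigoplus\mathcal R_m$ is the log canonical algebra of the Weierstrass family. The homogeneous ideal of $F$ is obtained by replacing $maD$ with $(ma-1)D$, and that of $S$ by omitting $k=sm$. By Lemma \ref{lem:basechange}, all these sheaves are vector bundles on $\cQ^\nu_n(a)$, and their formation commutes with pullback to $V$ and to smoothings. By Lemma \ref{lem:lc}, $\mathcal R$ agrees with the log canonical algebra of $X'\to V$ in codimension one. Both are locally free, so they agree everywhere.

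Let $o\in V$, and restrict to a smoothing through $o$. We see that $X'_o=\Proj(\mathcal R\otimes\bC(o))$, and that its marked divisors are the divisorial parts of the subschemes cut out by the two ideals. (The ideal of $S$ is ignored if $S$ is contracted on the generic fiber.) Thus the stable pair depends only on the image of $o$ in $Q$.

Conversely, let a curve in $V$ be contracted in $K$. The stable family becomes a product over some smooth proper connected cover $\Gamma$ of this curve. Then $\mathcal R|_\Gamma$ is a constant algebra. A direct summand of a trivial bundle on $\Gamma$ is a constant subbundle, so the decomposition by $k$ is constant too. The summands with $k=0$ have $\Proj$ equal to $C$. Those with $k\le s_0m$ have $\Proj$ equal to $X$, and those with $k<s_0m$ form the ideal of $S\subset X$. Hence $X\to C$, $S$ and the map $X'\dashrightarrow X$ are constant along $\Gamma$. The last map is an isomorphism over $X\setminus S$, so $F$ is constant as well.

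Now $(X\to C,S,F)$ determines the datum away from the nodes. A representable extension of the map to the weighted projective line $\mathcal P(4,6)$ over a branch of a node is unique, and there are finitely many ways to glue two branches. So $\Gamma$ is contracted in $Q$.
\end{proof}

\section{Explicit description of the boundary}\label{sec:boundary}

In this section we compute the complete local rings of $\fQ$. The computation will show that every stable admissible datum is smoothable. We call two germs \textbf{smoothly equivalent} if their complete local rings become isomorphic after adjoining finitely many formal variables to each.

\subsection{The local model}
Let $\bx$ be admissible. At each node $e$ choose one of the two tails, denoted $T_e$, so that the integer
\[
\sigma_e=r_e\big(\delta(T_e)-12\ell(T_e)\big)
\]
is non-negative. Write $e\colon v\to v'$ if $e$ joins $\cC_v$ to $\cC_{v'}\subset T_e$. By (A1), $\sigma_e=0$ if $e\notin Z$. Also by (A1), a node joining a normal component to $Z$ points into $Z$ and has $\sigma_e>0$.

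Let $P=P_2\sqcup P_3$ be the set of base points on $Z$, where $\delta(p)=2$ on $P_2$ and $\delta(p)\ge3$ on $P_3$. Introduce variables $\tau_e$ for the nodes on $Z$, $u_v$ for the components of $Z$, $c_p$ for $p\in P$, and $z_p$ for $p\in P_3$. Define the affine scheme $Y_\bx$ by
\begin{equation}\label{eq:Y}
u_{v'}=\tau_e^{\sigma_e}u_v\quad(e\colon v\to v'\text{ on }Z),\qquad\qquad c_p^2=u_vz_p\quad(p\in P\cap\cC_v).
\end{equation}
Here $u_v=1$ for normal components and $z_p=1$ for $p\in P_2$. Let $\partial Y_\bx$ be the locus $\prod\tau_e\prod u_v=0$, and let $|Z|$ be the number of components of $Z$.

\begin{lemma}\label{lem:Y}
The scheme $Y_\bx$ is a reduced complete intersection of dimension $|Z|+|P_3|$, and $Y_\bx\setminus\partial Y_\bx$ is smooth and dense. Its normalization is the quotient of $Y'\times\bA^{P_3}$ by $\mu_2^{|Z|}$, where $Y'$ is a disjoint union of normal toric varieties. The preimage of $\partial Y_\bx$ is the toric boundary of $Y'$ times $\bA^{P_3}$, and the action is free outside it.
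\end{lemma}

\begin{proof}
Let $Y_0$ be defined by the first set of equations, in the variables $\tau_e,u_v$. Each of its components has dimension at least $|Z|$. Consider the locus in $Y_0$ where $u_v=0$ exactly for $v$ in a non-empty set $\Omega$. Up to finite ambiguity, its points are determined by
\begin{itemize}
\item the $u_v$ with $v\notin\Omega$;
\item the $\tau_e$ for edges with both ends in $\Omega$;
\item the $\tau_e$ for edges with $\sigma_e=0$ and both ends outside $\Omega$.
\end{itemize}
Each edge of the last kind identifies two of the variables $u_v$, and these conditions are independent since the dual graph is a tree. There are fewer than $|\Omega|$ edges of the second kind. So the locus has dimension less than $|Z|$.

Where all $u_v\neq0$, the $\tau_e$ with $\sigma_e>0$ are non-zero and the other $\tau_e$ are unconstrained. Hence $Y_0$ is a complete intersection of dimension $|Z|$, and its intersection with the coordinate torus is dense. That intersection is an algebraic subgroup, so it is smooth. Since $Y_\bx\to Y_0\times\bA^{P_3}$ is finite and flat, the first sentence follows.

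Now substitute $u_v=\rho_v^2$. This gives $\mu_2^{|Z|}$-covers of $Y_0$ and $Y_\bx$ which are \'etale off the boundary. The cover $Y_0'$ of $Y_0$ is again the closure of a subgroup of a torus, so its normalization is a disjoint union of toric varieties. Put $c_p=\pm\rho_v$ for $p\in P_2$, and $(c_p,z_p)=(\rho_v\zeta_p,\zeta_p^2)$ for $p\in P_3$. These formulas define a finite birational map from $2^{|P_2|}$ copies of $Y'_0\times\bA^{P_3}$ to the cover of $Y_\bx$.
\end{proof}

\begin{theorem}[Local equations]\label{thm:local}
Let $\bx$ be an admissible datum with finite automorphism group. Then $\bx\in\fQ$, and $(\fQ,\bx)$ is smoothly equivalent to $(\fM\times Y_\bx,(\bx,0))$. The boundary corresponds to the union of $\fM\times\partial Y_\bx$ and the divisors $\{\tau_e=0\}\times Y_\bx$ for the nodes $e\notin Z$.
\end{theorem}

\begin{proof}
We define a deformation problem in which $\Delta$ is explicitly divided by its vertical part. We then show that this problem is unobstructed relative to \eqref{eq:Y} and to the part of the curve outside $Z$, and finally identify it with $\fQ$.

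\medskip\noindent\emph{Step 1: separating $Z$ from the rest of the curve.}
Put $U_2=\cC\setminus Z$. A normal component meeting $Z$ has non-constant $j$-invariant. So we can choose an open neighborhood $U_1$ of $Z$, containing no entire normal component, such that $U_1\cap U_2$ is a smooth curve disjoint from $D$ on which $(A,B)$ defines an \'etale map to $\mathcal P(4,6)$. Any two deformations of $(U_1\cap U_2,L,A,B)$ over an Artinian ring are then uniquely isomorphic. Thus a deformation of $(\cC,L,A,B)$ is the same as a pair of deformations, one on $U_1$ and one on $U_2$.

For a vector bundle $\cE$ on $U_1$, the kernel of $\cE\to\cE|_Z$ is supported on a curve with affine coarse space. Therefore
\begin{equation}\label{eq:U1}
H^1(U_1,\cE)=H^1(Z,\cE|_Z).
\end{equation}
Moreover $H^1(Z,\cO_Z(G))=0$ for every effective divisor $G$ in the smooth locus of $\cC$, because $H^1(Z,\cO_Z)=0$. As $L^2|_Z=\cO_Z(P)$, we get $H^1(U_1,L^4\oplus L^6)=0$.

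Let $\Def_2$ be the deformation functor of $(U_2,L,A,B)$. We have shown that $\Def(\bx)\to\Def_2$ is formally smooth. An infinitesimal automorphism on $U_2$ preserves $D|_{U_2}=\dv\Delta$ and extends by the identity to $\bx$, so it is trivial. By Schlessinger's criterion $\Def_2$ is pro-represented by a ring $R_2$, and $\widehat\cO_{\fM,\bx}$ is a power series ring over $R_2$. The smoothing parameters of the nodes $e\notin Z$ may be taken in $R_2$.

\medskip\noindent\emph{Step 2: framings.}
Consider a deformation of $\bx$ over a complete local ring $R$. For a node $e$ on $Z$, let $\xi_e$ and $\bar\xi_e$ be the canonical sections of $\cO([T_e])$ and $\cO([T_e^c])$. The tensor product of these two bundles is pulled back from $R$. Once it is trivialized, $\tau_e=\xi_e\bar\xi_e$ is an element of $R$. These objects depend only on a neighborhood of $e$, since elsewhere one of $\xi_e,\bar\xi_e$ is a generator. Put
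\[
J=\cO\Big(\sum\sigma_e[T_e]\Big),\qquad N=L^{12}\otimes J^{-1}.
\]
The bundles $N$ and $\cO(D)$ have the same degree on $\cC$ and on every tail, so they are isomorphic. A \emph{framing} consists of the above trivializations together with a section $\Theta$ of $N$ with divisor $D$. Fix a framing of $\bx$, with section $\Theta_0$. Its framed deformations are pro-represented by a power series ring $\widetilde R$ over $\widehat\cO_{\fM,\bx}$.

On the complement of the components other than $\cC_v$, the bundle $J$ is generated by
\[
g_v=\prod_{\cC_v\not\subset T_e}\xi_e^{\sigma_e}\prod_{\cC_v\subset T_e}\bar\xi_e^{-\sigma_e}.
\]
Suppose we are given $u_v\in R$ for \emph{all} components, with $u_{v'}=\tau_e^{\sigma_e}u_v$ at all nodes. (For $e\notin Z$ this means $u_{v'}=u_v$.) Near $e\colon v\to v'$ we have $g_v=\xi_e^{\sigma_e}g$ and $g_{v'}=\bar\xi_e^{-\sigma_e}g$ for a generator $g$ of $J$. So the sections $u_vg_v$ glue to a regular section $\iota$ of $J$.

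On $\bx$ itself, (A1) says that $\Delta|_{\cC_v}=u_v^0g_v\Theta_0$ for constants $u_v^0$, which vanish exactly on $Z$. They satisfy the above relations with $\tau_e=0$, and so $\Delta=\iota\Theta_0$. Let $\widetilde Y$ be the formal germ defined like $(Y_\bx,0)$, but with variables $u_v$ near $u_v^0$ for all components and with relations at all nodes. By absorbing roots of the invertible $u_v$ into the $\tau_e$, we see that $\widetilde Y$ is the product of $(Y_\bx,0)$ with a smooth germ.

\medskip\noindent\emph{Step 3: the fibers of type $\mathrm N_1$.}
Let $p\in P\cap\cC_v$. Trivialize $L$ in a formal neighborhood of $p$ in the family over $\widetilde R$. Together with $g_v$, this trivializes $N$. Let $w$ be a coordinate lifting $b_0$. The map $\bC[[w]]\oplus\bC\to\bC[[w]]$ given by $(\dot b,\dot c)\mapsto2w\dot b+2\dot c$ is bijective. So every deformation can be written uniquely as
\begin{equation}\label{eq:sen}
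A=b^2+2c,\qquad B=b^3+3bc+d,
\end{equation}
where $b\in R[[w]]$ lifts $w$, $d\in\mathfrak m_R[[w]]$, and $c\in\mathfrak m_R$ is \emph{constant} along the curve. We compute
\begin{equation}\label{eq:disc}
\Delta=d\,(2b^3+6bc+d)-c^2(3b^2+8c).
\end{equation}
Hence $\Delta=u_v\Theta$ holds if there are $z\in R$ and $h\in R[[w]]$ with
\begin{equation}\label{eq:normalform}
c^2=u_vz,\qquad d=u_vh,\qquad\Theta=h\,(2b^3+6bc+u_vh)-z\,(3b^2+8c).
\end{equation}
Over the residue field this reads $\Theta_0=w^2\theta$ with $\theta=2wh_0-3z_0$. By (A2) there is a unique solution $(h_0,z_0)$, and $z_0\ne0$ exactly when $p\in P_2$. In that case we fix a square root $\zeta_0$ of $z_0$.

For Artinian $R$, an element of $\cF(R)$ consists of the following.
\begin{enumerate}
\item A framed deformation of $\bx$ and an $R$-point $(\tau_e,u_v,c_p,z_p)$ of $\widetilde Y$, with the same $\tau_e$, such that $\Delta=\iota\Theta$.
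\item For each $p\in P_3$, a lift $h$ of $h_0$ such that \eqref{eq:normalform} holds with $c=c_p$ and $z=z_p$.
\item For each $p\in P_2$, lifts $h$ of $h_0$ and $\zeta\in R$ of $\zeta_0$ such that \eqref{eq:normalform} holds with $c=\zeta c_p$ and $z=\zeta^2$.
\end{enumerate}
The functor $\cF$ commutes with fiber products of Artinian rings. Its tangent space is finite dimensional, since to first order $h$ is determined by the other data. So it is pro-represented by a ring $R_\cF$.

\medskip\noindent\emph{Step 4: the map $\cF\to\widetilde Y\times\Def_2$ is formally smooth.}
Let $R'\to R$ be a small extension, with kernel $I\cong\bC$. Suppose we are given an element of $\cF(R)$ and a lift of its image to $R'$. Lift the curve, $L$ and the trivializations of Step 2 to $R'$, with the prescribed $\tau_e$, and restrict to $U_1$. The prescribed $u_v$ define $\iota$. We must lift $(A,B,\Theta)$ on $U_1$.

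On $U_1\setminus P$ the equation $B^2-A^3=\iota\Theta$ is smooth, because $(A,B)\neq(0,0)$. So lifts exist locally, and they form a torsor under the rank two bundle
\[
\cE=\ker\big((-3A^2,2B,-\iota)\colon L^4\oplus L^6\oplus N\to L^{12}\big).
\]
In the formal neighborhood of $p\in P$, we obtain all lifts by lifting $b$ and $h$, and also $\zeta$ if $p\in P_2$, arbitrarily. By \eqref{eq:sen} and \eqref{eq:normalform}, two lifts of $(A,B,\Theta)$ differ by
\begin{equation}\label{eq:E}
(2w\dot b,\ 3w^2\dot b,\ 2w\theta\dot b+w^2\dot\theta),\qquad\text{where }\dot\theta=2h_0\dot b+2w\dot h-3\dot z.
\end{equation}
If $p\in P_2$, then $\dot z=2\zeta_0\dot\zeta$ is arbitrary, and so is the pair $(\dot b,\dot\theta)$. If $p\in P_3$, then $\dot z=0$, and the only constraint is $\dot\theta\equiv2h_0\dot b\pmod w$. In both cases the triples \eqref{eq:E} form a free $\bC[[w]]$-module of rank two. We use this module to extend $\cE$ across $p$. By formal gluing, lifts exist Zariski locally on $U_1$ and form a torsor under $\cE$.

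On $Z$ we have $\iota=0$, and the map $(\dot A,\dot B,\dot\Theta)\mapsto\dot A/2b_0$ gives an exact sequence
\[
0\to N|_Z(-2P_2-3P_3)\to\cE|_Z\to L^2|_Z\to0.
\]
The outer terms are $\cO_Z(D-2P_2-3P_3)$ and $\cO_Z(P)$. Both divisors are effective, so $H^1(U_1,\cE)=0$ by \eqref{eq:U1}. Thus a lift exists on $U_1$.

Glue it to the given lift on $U_2$, as in Step 1. The section $\iota$ is invertible on $U_2$, so we can extend $\Theta$ there as $\Delta/\iota$ and put $D=\dv\Theta$. One point remains to be checked. The trivialization of $L$ at $p$ induced from $\widetilde R$ may differ from the one just used, by a factor in $1+I[[w]]$. This changes $(A,B,\Theta)$ by a multiple of $(4A,6B,12\Theta_0)$, which is \eqref{eq:E} with $\dot b=2w$ and $\dot\theta=8\theta$. So the conditions at $p$ still hold after adjusting $h$ and $\zeta$, and we have an element of $\cF(R')$.

It follows that $R_\cF$ is smoothly equivalent to $\fM\times Y_\bx$ at $(\bx,0)$. By Proposition \ref{prop:ambient} and Lemma \ref{lem:Y}, $R_\cF$ is reduced, and all $\tau_e$ and $u_v$ are non-zero-divisors in it.

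\medskip\noindent\emph{Step 5: comparison with $\fQ$.}
Over each generic point of $\Spec R_\cF$, the curve is smooth and $D=\dv\Delta$. Such a datum is a limit of generic ones. Hence $\bx\in\fQ$, and $\widetilde R\to R_\cF$ factors through the quotient $R_\fQ$ of $\widetilde R$ defined by $\fQ$. This quotient is a power series ring over $\widehat\cO_{\fQ,\bx}$. We construct an inverse to $R_\fQ\to R_\cF$.

Put $R=R_\fQ$. This ring is reduced. Over each generic point of $\Spec R$, the function $\Delta/(g_v\Theta)$ has no zeros or poles on $\bP^1$, so it is a non-zero constant. Let $u_v\in R$ be its value along a section through a general point of $\cC_v$. Then $u_v$ is a non-zero-divisor lifting $u_v^0$. The relations $u_{v'}=\tau_e^{\sigma_e}u_v$ and $\Delta=\iota\Theta$ hold generically, hence over $R$.

At $p\in P\cap\cC_v$, let $\mathfrak a\subset R$ be the ideal generated by $c^2$ and the coefficients of $d$. By \eqref{eq:disc},
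\[
\Delta\equiv2w^3d-3w^2c^2\pmod{\mathfrak m_R\mathfrak a[[w]]}.
\]
By Nakayama's lemma, the coefficients of $\Delta$ generate $\mathfrak a$. On the other hand $\Delta=u_v\Theta$, and some coefficient of $\Theta$ is a unit. So $\mathfrak a=(u_v)$, and we may define $z=c^2/u_v$ and $h=d/u_v$. Dividing \eqref{eq:disc} by $u_v$ gives \eqref{eq:normalform}, and so $(h,z)$ lifts $(h_0,z_0)$. For $p\in P_2$, let $\zeta$ be the square root of $z$ lifting $\zeta_0$, and put $c_p=c/\zeta$.

This defines a map of $\widetilde R$-algebras $R_\cF\to R_\fQ$. Whenever the $u_v$ are non-zero-divisors, an element of $\cF$ is determined by its framed deformation. So the two maps are mutually inverse. Finally, the boundary is the locus where some $\tau_e$ or some $u_v$ vanishes, as claimed.
\end{proof}

\subsection{The classification}

\begin{cor}\label{cor:points}
The points of $\cQ_n(a)$ are exactly the $a$-stable admissible data. At the general point of a boundary divisor, the curve consists either of two normal components, or of one degenerate component with some number, possibly zero, of normal components attached to it.
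\end{cor}

\begin{proof}
The first claim combines Proposition \ref{prop:necessary} and Theorem \ref{thm:local}. For the second, consider the locus near $\bx$ where all nodes and all degenerate components persist. In $Y_\bx$ it has codimension $|Z|$. In $\fM$ it has codimension one if there is one node off $Z$, and codimension at least two if there are more. So it is a divisor only in the two cases listed.
\end{proof}

\begin{example}
Let $n=2$ and $\cC=Z=\bP^1$, and suppose that $D$ has multiplicity two at each of the four zeros of $b_0$. This is case (B) of the classification in \cite[Section 6]{AB}. Here $Y_\bx=\{c_1^2=c_2^2=c_3^2=c_4^2\}$ is a union of eight lines. Thus $\cQ_2(a)$ has eight branches along this divisor, and normalizing is really necessary.
\end{example}

\begin{remark}\label{rem:unequal}
For a weight vector $\mathcal A\in(0,1]^{12n}$, label the points $p_i$ of $D$ and replace $aD$ by $\sum a_ip_i$. Sections \ref{sec:data} and \ref{sec:pairs} apply without change, with one factor $[\bA^1/\mathbb G_m]$ in the quasimap target for each point. Theorem \ref{thm:local} does not involve weights, and a smoothing can be labeled after a finite base change. Hence the normalized KSBA compactification for $\mathcal A$ is the normalized coarse space of the stack of labeled $\mathcal A$-stable admissible data.
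\end{remark}

\section{Singularities of the compactifications}\label{sec:sing}

We now decide when the boundary is toroidal. By Lemma \ref{lem:Y}, the components with $j=\infty$ never cause a failure. We will see that components with $j=0$ can.

\begin{definition}\label{def:toroidal}
A pair is \textbf{toroidal} if at every point it is smoothly equivalent to a quotient of $(Y\times\bA^k,\partial Y\times\bA^k)$ by a finite group acting freely off the boundary. Here $Y$ is a normal toric variety with toric boundary $\partial Y$.
\end{definition}

A toroidal pair is log canonical by \cite[Proposition 5.20]{KM}.

\begin{lemma}\label{lem:unobstructed}
Suppose that $n=2$ and $a\le1/6$, or that $n=3$ and $a\le1/60$. Then $H^1(L^4\oplus L^6)=0$ at every point of $\cQ_n(a)$.
\end{lemma}

\begin{proof}
Otherwise, Serre duality gives a non-zero section $\psi$ of $\omega_\cC\otimes L^{-k}$ for $k=4$ or $k=6$. Let $\Gamma$ be a connected component of the union of the components on which $\psi\not\equiv0$. Since $H^0(\omega_\cC)=0$, we have $A|_\Gamma=0$ if $k=4$, and $B|_\Gamma=0$ if $k=6$.

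Let $T_1,\dots,T_m$ be the tails attached to $\Gamma$, and put $\ell_i=\ell(T_i)$, so that $\sum\ell_i\le n$. We have $\ell_i\in\frac16\bZ$ if $k=4$, and $\ell_i\in\frac14\bZ$ if $k=6$. As $\Delta\ne0$ at the attaching nodes, (A1) gives $\delta(T_i)=12\ell_i$. So \eqref{eq:tail} becomes $\ell_i>1/(1+12a)$.

The section $\psi|_\Gamma$ vanishes at the $i$th node to a positive order congruent to $k\ell_i$ modulo $\bZ$. This order is at least $1-\eta_i$, where $\eta_i=\lceil k\ell_i\rceil-k\ell_i\le2/3$. The degree of $\omega_\cC\otimes L^{-k}$ on $\Gamma$ is at most $m-2$. Therefore
\[
\sum\eta_i\ge2.
\]
If $n=2$ and $a\le1/6$, then $\ell_i>1/3$. For $\ell_i=1/2$ and $\ell_i=2/3$ we have $\eta_i=0$ and $\eta_i=1/3$ respectively. So $\eta_i<\ell_i$ in all cases, and $\sum\eta_i<2$, a contradiction. If $n=3$ and $a\le1/60$, then $\ell_i>5/6$, so $\ell_i\ge1$. At least three of the $\eta_i$ are positive, and for these $\ell_i>1$. This contradicts $\sum\ell_i\le3$.
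\end{proof}

\begin{theorem}\label{thm:toroidal}
The stack $\cQ_n(a)$ is a local complete intersection, and $\cQ^\nu_n(a)$ and $\oW_n(a)$ are Cohen--Macaulay. The pair $(\cQ_n^\nu(a),\partial)$ is toroidal in the two ranges of Lemma \ref{lem:unobstructed}. For all other $(n,a)$ it is not log canonical.
\end{theorem}

\begin{proof}
We use Theorem \ref{thm:local}, Proposition \ref{prop:ambient} and Lemma \ref{lem:Y}. Both $\fM$ and $Y_\bx$ are local complete intersections. As $\fM$ is normal, the normalization of $\fM\times Y_\bx$ is $\fM\times Y_\bx^\nu$. Toric varieties are Cohen--Macaulay, and this property passes to finite quotients. This proves the first sentence.

In the ranges of Lemma \ref{lem:unobstructed}, $\fM$ is smooth at $\bx$ and the divisors $\tau_e=0$ have normal crossings. So the pair is toroidal by Lemma \ref{lem:Y}.

In the remaining cases put
\[
(\ell_1,\ell_2,\ell_3)=
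\begin{cases}
(\frac13,\frac13,\frac43)&\text{if }n=2,\ a>\frac16,\\[2pt]
(\frac56,\frac56,\frac43)&\text{if }n=3,\ a>\frac1{60},\\[2pt]
(\frac43,\frac43,n-\frac83)&\text{if }n\ge4.
\end{cases}
\]
Then $\sum\ell_i=n$, $6\ell_i\in\bZ$, $4\ell_i\equiv\frac13\pmod\bZ$ and $\ell_i(1+12a)>1$. Take a $\bP^1$ with three stacky points $q_i$ and the line bundle $L=\cO(n)(-\sum\ell_iq_i)$. Its sixth power is trivial, so we may put $A=0$ and $B=1$. Attach at $q_i$ a general polynomial component of degree $\ell_i$, and let $D=\dv\Delta$. This datum is $a$-stable and admissible, and it has $Z=\emptyset$. In particular $\cQ_n(a)$ is normal there.

The $i$th tail depends on $(4\ell_i+\frac23)+(6\ell_i+1)$ coefficients, modulo the three-dimensional group of affine coordinate changes and rescalings of $L$. So these data form a locus of dimension $\sum(10\ell_i-\frac43)=10n-4$, which has codimension two. This locus lies on the three local boundary divisors $\tau_{q_i}=0$. By Theorem \ref{thm:local} and Proposition \ref{prop:ambient}, no two of them have a common component. But the reduced boundary of a log canonical surface pair has at most two branches at any point \cite[Theorem 4.15]{KM}. Cutting by general hyperplanes, we conclude that the pair is not log canonical.
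\end{proof}

\section{Wall crossings}\label{sec:walls}

In this section we lower the weight from $1$ to $0$ and determine exactly when the moduli space changes. We then construct the morphism to the GIT quotient, and finish with the smallest chamber for K3 surfaces.

\subsection{The list of walls}
Let $a'<a$ and $\bx\in\cQ_n(a)$. Since $n+12na'>2$, the maximal tails with $\ell(T)+a'\delta(T)\le1$ are disjoint and do not cover $\cC$. Collapse all of them. Every point then satisfies $\ell(p)+a'\delta(p)\le1$, and every remaining tail satisfies \eqref{eq:tail} for $a'$. No component with two nodes has $\ell=\delta=0$. So the result is $a'$-stable, and by Lemma \ref{lem:collapse} this operation defines a birational \emph{reduction morphism}
\[
\oW_n(a)\to\oW_n(a').
\]
A tail of \emph{type} $(\ell,\delta)=(\ell(T),\delta(T))$ is collapsed if and only if $a'\le(1-\ell)/\delta<a$.

\begin{lemma}\label{lem:types}
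A tail with $\ell<1$ of a datum in $\cQ_n(a)$ has one of the following types.
\[
\begin{array}{c|c|c}
\ell&\delta&(1-\ell)/\delta\\\hline
0&2\le\delta\le10n-1&1/\delta\\
1/2&2\le\delta\le10n&1/(2\delta)\\
\delta/12&2,\ 3,\ 4,\ 8,\ 9,\ 10&5/12,\ 1/4,\ 1/6,\ 1/24,\ 1/36,\ 1/60
\end{array}
\]
\end{lemma}

\begin{proof}
If $\ell\ne0,\frac12$, then the stabilizer at the node has order $3$, $4$ or $6$. So $\Delta\ne0$ there, and $\delta=12\ell$ by (A1). Next, every tail $T$ with $\ell(T)>0$ satisfies $\delta(T)\ge2\ell(T)+1$. Indeed, we can collapse it and apply Lemma \ref{lem:collapse} and Proposition \ref{prop:necessary}. For the complementary tail this reads $12n-\delta\ge2(n-\ell)+1$, which gives both upper bounds. The lower bounds follow from the same inequality and from \eqref{eq:tail}.
\end{proof}

To realize these types we need polynomial components with a pole of $j$ of prescribed order. The extremal case of the next lemma is due to Stothers \cite{Sto}; we recall the standard argument.

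\begin{lemma}\label{lem:stothers}
Let $m\ge1$ and $1\le k\le5m-1$. There are coprime polynomials $A,B$ of degrees $2m,3m$ such that $B^2-A^3$ has degree $6m-k$ and simple roots.
\end{lemma}

\begin{proof}
Take a plane trivalent tree with $m+1$ leaves, and attach a loop at each leaf. The resulting graph has $2m$ trivalent vertices and $3m$ edges. It has $m+1$ faces of length $1$ and one face of length $5m-1$. So it defines a cover $j\colon\bP^1\to\bP^1$ with ramification $(3^{2m})$, $(2^{3m})$ and $(5m-1,1^{m+1})$ over $0$, $1$ and $\infty$. Write the $(5m-1)$-cycle as the product of a $k$-cycle and $5m-1-k$ transpositions, and assign the transpositions to new branch points. By the Riemann existence theorem we obtain a connected cover of genus zero, now with ramification $(k,1^{6m-k})$ over $\infty$. Put the pole of order $k$ at $\infty$. Then $j=A^3/(A^3-B^2)$ with $A$ and $B$ as required.
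\end{proof}

\begin{theorem}\label{thm:walls}
Let
\[
\Sigma_n=\Big\{\frac1k:3\le k\le10n-1\Big\}\cup\Big\{\frac1{2k}:5n\le k\le10n\Big\}\cup\Big\{\frac1{60}\Big\}.
\]
The morphism $\oW_n(a)\to\oW_n(a')$ is an isomorphism if $[a',a)\cap\Sigma_n=\emptyset$, and otherwise it contracts a divisor. The varieties $\oW_n(a)$ fall into exactly $30$ isomorphism classes if $n=2$, and exactly $15n-1$ if $n\ge3$.
\end{theorem}

\begin{proof}
The only values in Lemma \ref{lem:types} outside $\Sigma_n$ are $1/2$ and $5/12$. They belong to the types $(0,2)$ and $(\frac16,2)$, and we claim that such tails have no moduli. Neither can contain a smaller tail of the same type, since the chain between the two would be unstable. So a tail of type $(0,2)$ is a single component with a constant nodal fibration and two marked points.

In a tail of type $(\frac16,2)$, every smaller tail has type $(0,2)$. So the component through the attaching node is polynomial of degree $\frac16$, with $A$ constant and $B$ linear. Stability forces $a>5/12$. If $A=0$, there is a base point with $\ell=\frac16$ and $\delta=2$, which is impossible for such $a$. So $A\ne0$ and $\Delta$ has two simple roots. By (A1) no tail of type $(0,2)$ is attached, and we may normalize $A=1$, $B=w$. This proves the claim. Hence if $[a',a)\cap\Sigma_n=\emptyset$, the reduction morphism is finite and birational, so it is an isomorphism.

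For the converse we may take $a'\in\Sigma_n$ and $a$ slightly larger. We glue a polynomial component $T$ of degree $\ell$ to a polynomial component $T^c$ of degree $n-\ell$. On $T^c$ we mark the finite roots of $\Delta$.
\begin{enumerate}
\item Let $a'=1/k$ with $3\le k\le10n-1$. Take $\ell=0$, with $A=B=1$ and $k$ distinct marked points on $T$. For $T^c$ use Lemma \ref{lem:stothers} with $m=2n$ and pole order $k$.
\item Let $a'=1/(2k)$ with $5n\le k\le10n$. Take $\ell=\frac12$ and $(A,B)=(w^2,w^3)$ on $T$, and mark $w=0$ twice and $k-2$ other points once. For $T^c$ use Lemma \ref{lem:stothers} with $m=2n-1$ and pole order $k-6$.
\item Let $a'=1/60$. Take $\ell=\frac56$, general polynomials on both components, and $D=\dv\Delta$.
\end{enumerate}
These data are $a$-stable and admissible, so they lie in $\cQ_n(a)$ by Corollary \ref{cor:points}. Near each of them, the locus where the node persists is a Cartier divisor, and it consists of data of the same shape. The tail $T$ can be varied while $T^c$ stays fixed, with $k-2$, $k-3$ and $7$ moduli respectively. These numbers are positive, so the divisor is contracted.

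Finally, the varieties $\oW_n(a)$ are projective \cite{KP}. So the Picard number drops at every wall, and different chambers give non-isomorphic varieties. The first two sets defining $\Sigma_n$ have $15n-2$ elements in total, and they contain $1/60$ exactly when $n\ge3$.
\end{proof}

\subsection{The morphism to GIT and SBB}
A pair $(A,B)$ on $\bP^1$ is semistable in Miranda's sense if and only if $\ell(p)\le n/2$ for all $p$ \cite[Proposition 5.1]{Mir81}. Let $\oW_n^G$ be the GIT quotient. For $n=2$, the period map extends to an isomorphism $\oW_2^G\cong W^*$ \cite[Theorem 7.9]{OO}.

\begin{theorem}\label{thm:git}
There is a birational morphism $\oW_n(a)\to\oW_n^G$, given as follows. Choose a component all of whose attached tails have $\ell(T)\le n/2$, collapse these tails, and forget $D$.
\end{theorem}

\begin{proof}
Such a component exists, because every weighted tree has a centroid. Its base points have $\ell(p)<1\le n/2$, so the collapsed pair is semistable. By Lemma \ref{lem:collapse}, it represents the limit in $\oW_n^G$ of every smoothing of the given datum. Thus the limit depends only on the datum, and the rational map is a morphism.
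\end{proof}

\subsection{The smallest chamber}

\begin{theorem}\label{thm:sixty}
Conditions \textup{(1)--(4)} of Theorem \ref{thm:intro2} are equivalent.
\end{theorem}

\begin{proof}
By \cite[Theorem 1.2]{ABE}, the normalized compactification by the pairs $(X,\epsilon S+\epsilon F)$ is the toroidal compactification of $W$ for a subdivision of the Coxeter chamber into nine cones. By Proposition \ref{prop:compare} with $s=\epsilon$, this space is $\oW_2(\epsilon)$. By Theorem \ref{thm:walls}, it equals $\oW_2(a)$ for all $a\le1/60$. So (1) implies (2), and clearly (2) implies (3). If $a>1/60$, then divisor (3) in the proof of Theorem \ref{thm:walls} gives positive dimensional fibers over K3 surfaces with a fiber of type $\mathrm{II}^*$. These surfaces lie in $W$, so (3) implies (1).

Next we show that (1) implies (4). If $a\le1/60$, then Lemma \ref{lem:types} and \eqref{eq:tail} show that every tail has $\ell\ge1$. The same holds for its complement, so every tail has $\ell=1$. Thus $\omega_\cC\otimes L$ has degree zero on $\cC$ and on every tail, and so it is trivial. For a smoothing we get $K_\sX\sim0$, and hence $K_{\sX'}\sim0$ on the log canonical model. The slc surface $X_0'$ is Cohen--Macaulay, so $\sX'$ is Gorenstein and $\omega_{X'_0}\cong\cO_{X_0'}$.

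Finally, let $a>1/60$. Let $X_0$ be a Weierstrass K3 surface with ADE singularities and a fiber of type $\mathrm{II}^*$, and let $\sX$ be a smoothing of it over $\bC[[t]]$. The datum of $X_0$ is $\epsilon$-stable but not $a$-stable. It is obtained from the $a$-stable limit by collapsing tails, so the base of that limit is reducible. By Lemma \ref{lem:lc}, after a base change the stable model $\sX'$ has a reducible special fiber $X_0'$.

Suppose that $\omega_{X_0'}\cong\cO_{X_0'}$. Then $K_{\sX'}$ is Cartier, trivial on the generic fiber and numerically trivial on $X_0'$. So $K_{\sX'}\sim0$. Generators of $\omega_\sX(X_0)$ and $\omega_{\sX'}(X_0')$ differ by a unit times $t^k$. Both pairs are log canonical, so comparing pole orders along $X_0$ and along $X_0'$ gives $k=0$. Every component of $X_0'$ is then a log canonical place of $(\sX,X_0)$. But this pair is plt, so it has only one such place. This contradiction shows that (4) implies (1).
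\end{proof}

\end{document}
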